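\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Periodic Schr\"odinger map flow]
{A short proof of global well-posedness for the periodic Schr\"odinger map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55}
\keywords{Ding's conjecture; K\"ahler manifolds; short-time Strichartz estimate;
global well-posedness.}

\begin{abstract}
Wei-Yue Ding conjectured that one-dimensional Schr\"odinger maps into compact
K\"ahler manifolds exist for all time. Wang--Zhou settled the last open case,
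that of the circle, using a momentum balance law and a div-curl lemma. We give a
shorter proof of their theorem which needs neither. We write the flow in a
parallel frame on the universal cover, cut it off to three periods, and apply
the Strichartz estimate for the free equation on the line, with all other terms
treated as a source. The holonomy never has to be estimated. The argument also
bounds the growth of the $H^2$ norm by a power of time.
\end{abstract}

\maketitle

\section{Introduction}

Let $(N,J,h)$ be a complete K\"ahler manifold of complex dimension $n$, and let
$\Sp=\R/\mathbb{Z}$. The K\"ahler form induces a symplectic structure on the
space of loops $u:\Sp\to N$. The Hamiltonian flow of the Dirichlet energy
$\frac12\int_0^1|\partial_xu|^2$ for this structure is the Schr\"odinger map
flow \cite{DW98}:
\begin{equation}\label{flow}
\left\{
\begin{aligned}
&\partial_tu=-J\nabla_x\partial_xu,\\
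&u|_{t=0}=u_0.
\end{aligned}
\right.
\end{equation}

The local theory is due to Ding--Wang \cite{DW01} and McGahagan \cite{McG}. We
use it in the form recorded in \cite[Theorem 1.1]{RRS} and
\cite[Theorem 1.1]{WZ}, specialized to the circle.

\begin{theorem}[Local well-posedness]\label{local}
Let $N$ be a complete K\"ahler manifold with bounded geometry, let $k\geq2$ be
an integer, and let $u_0\in H^k(\Sp,N)$. There is $T_0>0$, depending only on $N$
and on an upper bound for $\|\partial_xu_0\|_{H^1}$, such that for each $T<T_0$
the problem \eqref{flow} has exactly one solution in $C^0([0,T],H^k(\Sp,N))$.
This solution is smooth if $u_0$ is smooth.
\end{theorem}

The global question was raised by Ding.

\subsection{Conjecture \cite{Ding}}
If the domain has dimension one and the K\"ahler target is compact, then
solutions exist for all time.

\medskip

For locally symmetric targets this follows from a conservation law at the level
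of $H^2$; see Koiso \cite{Koiso}, Ding--Wang \cite{DW98} and Pang--Wang--Wang
\cite{PWW}. Chang--Shatah--Uhlenbeck \cite{CSU} treated maps from $\R$ to a
compact Riemann surface, using a parallel frame and the $L^4_tL^\infty_x$
Strichartz estimate. Rodnianski--Rubinstein--Staffilani \cite{RRS} extended this
to maps from $\R$ to K\"ahler manifolds of any dimension. On the circle a
parallel frame does not close up. They lifted it to the universal cover and, for
$n=1$, removed the holonomy by a transformation that leads to a periodic
equation.

The periodic case for general $n$ was solved by Wang--Zhou \cite{WZ}, and theirs
is the only earlier proof that we know. They derive a balance law for the
momentum, pair it with that for the energy through a div-curl lemma, and extract
a space-time bound for $\partial_x|\partial_xu|^2$ from the resulting
determinant. A series of interpolation inequalities and a bootstrap then couple
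this bound to a corrected $H^2$ energy.

We keep the corrected energy and replace the rest. The observation is that a
very crude space-time bound is enough, so there is no need to make the equation
in the frame periodic. We simply multiply it by a cut-off function. If $K$
bounds the $H^2$ norm, the result is a free Schr\"odinger equation on $\R$ whose
source is $O(K)$ in $L^2$. Such a source is harmless for a time $1/K$. Summing
over intervals of this length gives $K^2\leq CK^{7/4}$ on any bounded time
interval, and this proves the following theorem.

\begin{theorem}\label{main}
Let $N$ be a complete K\"ahler manifold with bounded geometry, let $k\geq2$ be
an integer, and let $u_0\in H^k(\Sp,N)$. Then \eqref{flow} has a unique solution
$u\in C^0([0,\infty),H^k(\Sp,N))$, and $u\in C^\infty([0,\infty)\times\Sp,N)$ if
$u_0$ is smooth. Moreover,
\begin{equation}\label{growth}
\|\nabla_x\partial_xu(t)\|_{L^2}^2
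\leq4\|\nabla_x\partial_xu_0\|_{L^2}^2+C(1+t)^8,
\end{equation}
where $C$ depends only on $N$ and on an upper bound for
$\|\partial_xu_0\|_{L^2}$.
\end{theorem}

\begin{remark}
Without \eqref{growth}, this is the main theorem of \cite{WZ}. Iterating the
estimate in that paper gives an exponential bound in place of \eqref{growth}.
\end{remark}

\begin{remark}
The tools used here are known, and our contribution is the way they are
combined. The frame comes from \cite{CSU,RRS}. Localizing in space and using
Strichartz estimates on time intervals of length inverse to the frequency is an
idea of Burq--G\'erard--Tzvetkov \cite{BGT} and Staffilani--Tataru \cite{ST};
see also Koch--Tzvetkov \cite{KT}. Planchon--Tzvetkov--Visciglia \cite{PTV}
combined such estimates with modified energies to bound Sobolev norms for the
nonlinear Schr\"odinger equation on compact manifolds.
\end{remark}

In higher dimensions, global solutions with small critical data were constructed
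by Bejenaru--Ionescu--Kenig--Tataru \cite{BIKT} for maps from $\R^d$ to the
sphere, and by Li \cite{Li} for maps from $\R^2$ to compact K\"ahler manifolds.
Tu--Zhou \cite{TZ} recently applied the div-curl method to the local theory on
higher-dimensional tori.

\subsection{Outline of the article}
Section \ref{prelim} fixes notation and recalls the linear estimate. Section
\ref{balance} treats the corrected energy, and Section \ref{short} proves the
space-time bound. In Section \ref{global} we combine the two for smooth
solutions and then pass to $H^k$ data.

\section{Notations and Preliminaries}\label{prelim}

We write $\ip{\cdot}{\cdot}$ for the metric $h$ and also for the real inner
product of $\C^n$. The notation $a\lesssim b$ means $a\leq Cb$ with $C$ as in
Theorem \ref{main}. Spatial integrals and norms are taken over one period unless
another domain is shown.

The curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and its covariant
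derivatives are bounded by assumption. Outside Theorem \ref{local} we need only
the bounds on $R$ and $\nabla R$. (In \cite{RRS}, bounded geometry also includes
a lower bound on the injectivity radius. Our estimates do not use it, and they
confine the flow to a compact subset of $N$ on bounded time intervals.)

Put
\[
v=\partial_xu,\qquad w=\nabla_xv,\qquad
m(t)=\int|v|^2,\qquad E(t)=\int|w|^2.
\]
In Sections \ref{prelim}--\ref{short}, $u$ is a smooth solution on
$[0,T]\times\Sp$, and
\[
K=1+\max_{0\leq t\leq T}E(t)^{1/2}.
\]
Since $\nabla J=0$ and $\nabla_tv=\nabla_x\partial_tu$, the equation gives
\begin{equation}\label{eqv}
J\partial_tu=w,\qquad J\nabla_tv=\nabla_xw.
\end{equation}
Hence $m'=-2\int\ip{\partial_tu}{w}=0$, so $m$ is constant. It follows that
\begin{equation}\label{sob}
\int|v||w|\lesssim K,\qquad
\|v\|_{L^\infty}^2\leq m+2\int|v||w|\lesssim K,\qquad
\int|v|^4\lesssim K.
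\end{equation}

We shall use one classical Strichartz estimate \cite[Theorem 2.3.3]{Caz}. If
$f:[a,b]\times\R\to\C^n$ is smooth and compactly supported in $x$, and
$\partial_tf+i\partial_x^2f=G$, then
\begin{equation}\label{str}
\Big(\int_a^b\|f\|_{L^\infty(\R)}^4\,dt\Big)^{1/4}
\lesssim\|f(a)\|_{L^2(\R)}+\int_a^b\|G\|_{L^2(\R)}\,dt.
\end{equation}
We recall the reason. The unitary group $S(t)=e^{-it\partial_x^2}$ has a kernel
bounded by $|t|^{-1/2}$, so the Hardy--Littlewood--Sobolev inequality gives
\[
\Big\|\int_\R S(-t)g(t)\,dt\Big\|_{L^2(\R)}^2
\leq\iint\frac{\|g(t)\|_{L^1(\R)}\|g(s)\|_{L^1(\R)}}{|t-s|^{1/2}}\,ds\,dt
\lesssim\|g\|_{L^{4/3}_tL^1_x}^2.
\]
By duality $\|S(t)\phi\|_{L^4_tL^\infty_x}\lesssim\|\phi\|_{L^2(\R)}$, and
\eqref{str} follows from Duhamel's formula and Minkowski's inequality.

\section{Balance law for the corrected energy}\label{balance}

The identity behind the next lemma appears in \cite[Section 6]{WZ}. When
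$\nabla R=0$ it is the conservation law mentioned in the introduction.

\begin{lemma}\label{energy}
We have
\[
\Big|\frac{d}{dt}\Big(E+\frac14\int\ip{R(v,Jv)v}{Jv}\Big)\Big|
\lesssim\int|v|^4|w|\lesssim K\|v\|_{L^\infty}^3.
\]
\end{lemma}

\begin{proof}
Let $Q(X,Y,Z,W)=\ip{R(X,JY)Z}{JW}$. The K\"ahler identity $R(JX,JY)=R(X,Y)$
shows that $Q$ is symmetric in $X,Y$. By the pair symmetry of $R$, it is
unchanged when $(X,Y)$ and $(Z,W)$ are exchanged, so it is also symmetric in
$Z,W$. As $\nabla Q$ is bounded and $|\partial_tu|=|w|$, the product rule gives
\begin{align}
\partial_t\big[Q(v,v,v,v)\big]
&=4Q(v,v,v,\nabla_tv)+O(|v|^4|w|),\label{Qt}\\
\partial_x\big[Q(v,v,v,\partial_tu)\big]
&=2Q(v,w,v,\partial_tu)+Q(v,v,v,\nabla_tv)+O(|v|^4|w|).\label{Qx}
\end{align}
In \eqref{Qx} we have dropped the term
$Q(v,v,w,\partial_tu)=\ip{R(v,Jv)w}{w}=0$.

Next, $\nabla_tw=\nabla_x\nabla_tv+R(\partial_tu,v)v$. By \eqref{eqv} we have
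$\ip{\nabla_tv}{\nabla_xw}=0$ and $R(\partial_tu,v)=R(v,Jw)$. An integration by
parts therefore yields
\[
E'=2\int\ip{R(v,Jw)v}{w}=2\int Q(v,w,v,\partial_tu).
\]
Integrating \eqref{Qx} over the circle and using \eqref{Qt}, we obtain the first
inequality. The second follows from \eqref{sob}.
\end{proof}

\section{Short-time Strichartz type lemma}\label{short}

In this section we prove the only space-time bound that is needed.

\begin{lemma}\label{spacetime}
We have
\[
\int_0^T\|v\|_{L^\infty}^4\,dt\lesssim1+TK.
\]
\end{lemma}

\begin{proof}
Regard $u$ as a map on $[0,T]\times\R$ that is periodic in $x$. Choose a unitary
frame at $(0,0)$. Extend it by parallel transport, first along the line $x=0$
and then along each line $t=\text{const}$. In this smooth frame, vector fields
along $u$ become $\C^n$-valued functions, and
\[
J=i,\qquad\nabla_x=\partial_x,\qquad\nabla_t=\partial_t+A,\qquad A(t,0)=0.
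\]
The matrix $\partial_xA=[\nabla_x,\nabla_t]$ represents $R(v,\partial_tu)$.
Integrating from $x=0$ and using \eqref{sob}, we get
\begin{equation}\label{A}
|\partial_xA|\lesssim|v||w|,\qquad
|A(t,x)|\lesssim K\quad\text{for }-1\leq x\leq2.
\end{equation}
Let $q$ represent $v$. Then $|q|=|v|$ and $|\partial_xq|=|w|$, and \eqref{eqv}
reads
\begin{equation}\label{eqq}
\partial_tq+i\partial_x^2q=-Aq.
\end{equation}
Fix $\chi\in C_c^\infty((-1,2))$ with $\chi=1$ on $[0,1]$. The function
$f=\chi q$ satisfies
\[
\partial_tf+i\partial_x^2f=G:=-\chi Aq+2i\chi'\partial_xq+i\chi''q.
\]
At every time we have
\[
\|v\|_{L^\infty}\leq\|f\|_{L^\infty(\R)},\qquad
\|f\|_{L^2(\R)}\lesssim1,\qquad\|G\|_{L^2(\R)}\lesssim K.
\]
Thus \eqref{str} gives $\int_I\|v\|_{L^\infty}^4\,dt\lesssim1$ for each interval
$I\subset[0,T]$ of length at most $1/K$. At most $1+TK$ such intervals are
needed to cover $[0,T]$.
\end{proof}

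\section{Global well-posedness for the periodic flow}\label{global}

We now prove Theorem \ref{main}.

\subsection{Smooth data}
Let $u$ be a smooth solution on $[0,T]$. Integrate Lemma \ref{energy} in time,
and bound the quartic term by \eqref{sob}. By H\"older's inequality and Lemma
\ref{spacetime}, for $0\leq t\leq T$,
\[
E(t)-E(0)\lesssim K+K\int_0^T\|v\|_{L^\infty}^3\,ds
\lesssim K+KT^{1/4}(1+TK)^{3/4}\lesssim(1+T)K^{7/4}.
\]
Since $1\leq K^2\leq2+2\max E$, Young's inequality gives
\[
K^2\leq2E(0)+C(1+T)K^{7/4}\leq2E(0)+\tfrac12K^2+C'(1+T)^8.
\]
This proves \eqref{growth} for smooth solutions.

Each loop $u(t,\cdot)$ has length at most $m^{1/2}$. Also
$\int_0^T\int|\partial_tu|\leq TK$, so some path $u(\cdot,x)$ has length at most
$TK$. Hence $u$ stays within distance $m^{1/2}+TK$ of $u_0(\Sp)$, and this
neighborhood is compact because $N$ is complete.

By \eqref{growth} and the conservation of $m$, Theorem \ref{local} can be
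applied repeatedly, with a fixed time step on any bounded time interval. So
smooth data have global smooth solutions.

\subsection{Data in $H^k$}
What remains is an approximation argument. Embed $N$ isometrically in a
Euclidean space, with second fundamental form $\mathrm{II}$, so that
\begin{equation}\label{gauss}
\partial_x^2u=w+\mathrm{II}(v,v).
\end{equation}
Choose smooth loops $u_0^j\to u_0$ in $H^2$, let $u^j$ be the corresponding
global solutions, and fix $T$. On $[0,T]$ the $u^j$ take values in one compact
set and are bounded in $L^\infty_tH^2_x$, while the $\partial_tu^j$ are bounded
in $L^\infty_tL^2_x$. By interpolation and the Arzel\`a--Ascoli theorem, a
subsequence converges in $C^0([0,T],C^1)$. The limit $u$ is bounded and weakly
continuous in $H^2$, and $w^j(t)\rightharpoonup w(t)$ in $L^2$ for every $t$.
Thus $u$ satisfies \eqref{flow} and \eqref{growth}.

We claim that $u\in C^0([0,T],H^2)$. By \eqref{gauss} and weak continuity, it
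suffices to show that $E=\|w\|_{L^2}^2$ is continuous in time. For an $H^2$ loop
and $0<\delta\leq1$, set
\[
E_\delta=\int_0^1|D_\delta q|^2,\qquad
D_\delta q(x)=\frac{q(x+\delta)-q(x)}{\delta},
\]
where $q$ represents $v$ in a parallel unitary frame along the lifted loop. The
choice of frame does not matter. Parallel transport solves a linear ODE, so
$E_\delta$ is continuous under $C^1$ convergence of loops. Moreover
$E_\delta\to E$ as $\delta\to0$, because $q\in H^1_{\rm loc}$ and
$|\partial_xq|=|w|$.

For a smooth solution, use the frame of Section \ref{short} and put
$p=D_\delta q$. The frame and its translate by one period are parallel along the
same curve, so $q(t,x+1)=U(t)q(t,x)$ with $U(t)$ unitary. Hence
$\ip{i\partial_xp}{p}$ is periodic, and its derivative $\ip{i\partial_x^2p}{p}$
has integral zero. From \eqref{eqq}, \eqref{A} and \eqref{sob} we get
\[
|E_\delta'|=2\Big|\int_0^1\ip{D_\delta(Aq)}{D_\delta q}\Big|
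\leq2\|\partial_x(Aq)\|_{L^2(0,2)}\|\partial_xq\|_{L^2(0,2)}\lesssim K^3.
\]
So along the $u^j$ the quantities $E_\delta$ are Lipschitz on $[0,T]$, uniformly
in $j$ and $\delta$. Letting $j\to\infty$ and then $\delta\to0$ shows that $E$
is Lipschitz along $u$. This proves the claim.

Since $T$ is arbitrary, the uniqueness in Theorem \ref{local} yields a unique
solution $u\in C^0([0,\infty),H^2(\Sp,N))$. Finally, let $u_0\in H^k$. The local
$H^k$ solution agrees with $u$. By \eqref{growth}, it can be continued with a
fixed time step across any bounded time interval. Therefore
$u\in C^0([0,\infty),H^k(\Sp,N))$, and Theorem \ref{main} is proved. \qed

\end{document}
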